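\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}

\title{DLA on a line has a polynomial correlation length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that planar diffusion limited aggregation (DLA) grown from a line has correlation length at most $t^{5+o(1)}$ at time $t$. We also prove that DLA on a cylinder of width $N$ stays locally close to stationary DLA for $N^{6/5-o(1)}$ particles, and that DLA grown from a segment of length $2N$ does so for $N^{16/15}$ particles. Earlier approximation results covered $O(N)$ particles.
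\end{abstract}

\maketitle

\section{Introduction}

In the DLA model of Witten and Sander \cite{WS}, particles are released one at a time from far away. Each performs a simple random walk until it is about to step on the aggregate, and then stops and joins it. When the initial aggregate is a line, the model is also called diffusion limited deposition. It has been simulated since the work of Meakin \cite{Me} and of R\'acz and Vicsek \cite{RV}, necessarily on a substrate of finite length $N$. Its exponents are measured when the number $t$ of particles per unit length is large, but the deposit is still thin compared with $N$. Such measurements assume that the lateral correlation length grows like a power of $t$, so that the deposit does not feel $N$ for polynomially long times; see \cite{TCLP} for numerical evidence.

The rigorous theory has so far been confined to fixed $t$. Using the stationary harmonic measure of \cite{PZ}, Procaccia, Ye and Zhang \cite{PYZ} constructed stationary DLA (SDLA) on the infinite line and proved that it is mixing at each time. Mu, Procaccia and Zhang \cite{MPZ} proved that it is the local limit of DLA grown from a long segment, when the number of particles is proportional to the length. The fixed time limit is used in \cite{PP} to compare predictions for the infinite line with simulations, with the warning that the comparison fails if the time is too long. How long it remains valid was not known. The proofs in \cite{PYZ,MPZ} drive two aggregates with the same randomness and follow their discrepancies. Each discrepancy can create others, so the bound on their number is exponential in $t$, while the interaction decays only as a power of the distance. Such estimates do not reach beyond times logarithmic in $N$.

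In this paper we prove a polynomial bound on the correlation length, and we justify the infinite line approximation for polynomially long times. We make two aggregates agree exactly in a slowly shrinking window, and we pay for this by a change of measure. Discrepancies then never reproduce. The price is quadratic in the small perturbations of the rates, and it can be bounded for every growth history by a capacity inequality.

Several ingredients have precedents. The entropy cost of changing the rates of a one-dimensional particle system was used by Ram\'irez and Varadhan \cite{RVa}, and square summable influences were used for chains with long memory by Johansson and \"Oberg \cite{JO}. Our capacity inequality is a local form of an observation of Halsey \cite{Ha}, which was made rigorous and applied to growth bounds by Losev and Smirnov \cite{LS}.

\section{Statement of Results}

Let $\BN=\{1,2,\dots\}$, $\BH=\BZ\times\{0,1,\dots\}$ and $\ell_m=\BZ\times\{m\}$. Spatial intervals are sets of integers. Let $S$ be simple random walk on $\BZ^2$ and $\tau_E=\min\{n\ge0:S_n\in E\}$. For $\ell_0\subset E\subset\BH$ and $y=(y_1,y_2)\in\BH$, put
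\[
u_E(y)=y_2-\ev_y\big[(S_{\tau_E})_2\big],\qquad \lambda_E(y)=d_E(y)\,u_E(y),
\]
where $d_E(y)$ is the number of neighbours of $y$ in $E$. Then $\lambda_E(y)$ is the stationary harmonic measure of $y$, see \eqref{eq:fluxformula}. It is the rate at which $y$ is added to $E$.

Let $A^{(n)}$ be the process with these rates in which only $[-n,n]\times\{0\}$ and its descendants can grow. The rest of $\ell_0$ absorbs walks but is not counted in $d_E$. The SDLA $A^\infty$ is the limit of $A^{(n)}$ as $n\to\infty$ \cite{PYZ}. Convergence in law is also proved below.

Throughout, $t\ge1$ and $L\ge2$ is an integer. For a growth process $A$ and $x\in\BZ$, the history of $A$ in the window around $x$ is
\[
\CW_x(A)=\Big(\big(A_s-(x,0)\big)\cap\big([-L,L]\times\BN\big)\Big)_{0\le s\le t}.
\]
We write $\law$ for law and $\tv$ for total variation distance. The letters $c,C$ denote positive absolute constants. Set
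\[
\delta(t,L)=\sqrt{t^5/L}\;(\log L)^2 .
\]
Our main result says that the correlation length is $O(t^5\log^4t)$ as $t\to\infty$.

\begin{theorem}\label{thm:mix}
If $|x|>8L$, then
\[
\tv\Big(\law\big(\CW_0(A^\infty),\CW_x(A^\infty)\big),\ \law\big(\CW_0(A^\infty)\big)\otimes\law\big(\CW_x(A^\infty)\big)\Big)\le C\delta(t,L).
\]
\end{theorem}

Let $\CC^N$ be DLA on the half cylinder of width $N$, grown from the bottom circle, with particles arriving at rate $N$. We view it as an $N$-periodic subset of $\BH$. Let $M_t(h)=N^{-1}|\CC^N_t\cap([1,N]\times[1,h])|$ be its mass profile, so that $\ev M_t(\infty)=t$.

\begin{theorem}\label{thm:cyl}
If $N>8L$, then $\tv\big(\law(\CW_0(\CC^N)),\law(\CW_0(A^\infty))\big)\le C\delta(t,L)$. Moreover, for every $\gamma\in(0,1/5)$,
\[
\lim_{N\to\infty}\ \sup_{1\le t\le N^{1/5-\gamma}}\ \sup_{h\ge1}\ \frac1t\,\ev\Big|M_t(h)-\sum_{j=1}^h\prob\big((0,j)\in A^\infty_t\big)\Big|=0 .
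\]
\end{theorem}

Thus a single deposit with up to $N^{6/5-\gamma}$ particles has the mass profile of SDLA.

Next let $F_n$ be DLA in $\BZ^2$ after $n$ particles, started from $F_0=[-N,N]\times\{0\}$. As in \cite{MPZ}, a particle occupies the last site it visits before hitting the aggregate. Let $\omega_N$ be the probability that the first particle occupies $(0,1)$. It is of order $1/N$.

\begin{theorem}\label{thm:seg}
Let $N\ge2$ and $V_N=[-N^{7/20},N^{7/20}]\times\BN$. For all $n\le N^{16/15}$,
\[
\tv\big(\law(F_n\cap V_N),\ \law(A^\infty_{n\omega_N}\cap V_N)\big)\le CN^{-1/120}\log N .
\]
\end{theorem}

Behind these results is a relation between time, height and length, which holds for very general boundary conditions. A \emph{deposit} is an adapted, increasing, right continuous process of subsets of $\BH$, with deterministic $A_0\supset\ell_0$, in which each site $y$ is added with a predictable intensity $a_s(y)\le\lambda_{A_{s-}}(y)$. It is \emph{exact} on $I\subset\BZ$ if $I\times\BN$ is initially vacant, $a_s(y)=\lambda_{A_{s-}}(y)$ on $I\times\BN$, and no two sites of $I\times\BN$ are added simultaneously. Given an integer $H\ge1$, a set is \emph{low around} $x\in\BZ$ if all its sites satisfy
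\[
z_2\le H\max\{1,|z_1-x|/(4L)\}^{1/2}.
\]

\begin{theorem}\label{thm:gen}
\begin{enumerate}[(a)]
\item For all $t,H,L$ there is a law $Q=Q_{t,H,L}$ with the following property. If a deposit $A$ is exact on the union of $k$ disjoint intervals $x_i+[-4L,4L]$, then
\[
\tv\big(\law(\CW_{x_1}(A),\dots,\CW_{x_k}(A)),\,Q^{\otimes k}\big)\le 2p+C\sqrt{\frac{k\,tH^2}{L}}\,\log L,
\]
where $p$ is the probability that $A_t$ fails to be low around some $x_i$.
\item If $C(t^2+\log L)\log L\le H\le L$, there are two deposits $A,A'$, exact on $[-4L,4L]$ and low around $0$ at time $t$ with probability at least $1-CL^{-11}$, such that
\[
\tv\big(\law(\CW_0(A)),\law(\CW_0(A'))\big)\ge1-\frac{CL}{tH^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (b), the threshold $L=tH^2$ is sharp up to logarithms in this generality. The exponent $5$ comes from the height bound $H\approx t^2$. We do not expect it to be optimal for a flat substrate, where simulations give a thickness of about $t^{1.3}$ \cite{Me}. We prove no lower bound on the correlation length of SDLA itself.
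\end{remark}

\section{Preliminaries}

The height of the walk stopped on $E$ is a nonnegative martingale, so $0\le u_E(y)\le y_2$. The function $u_E$ vanishes on $E$ and is harmonic on $\BH\setminus E$. By the strong Markov property,
\begin{equation}\label{eq:diff}
u_E(y)-u_{E'}(y)=\ev_y\big[u_E(S_{\tau_{E'}})\big]\ge0\qquad\text{if }E\subset E'.
\end{equation}
Let $G_E$ be the Green function of the walk killed on $E$. Distances are taken in the maximum norm. Let $\xi_r$ be the first time the walk is at distance at least $r$ from its starting point, and put
\[
q_E(z,r)=\prob_z(\xi_r\le\tau_E).
\]
This decreases in $E$ and in $r$, and $q_E(z,1)=1$ for $z\notin E$. Optional stopping gives, for integer $r\ge1$,
\begin{equation}\label{eq:uq}
u_E(z)\le(z_2+r)\,q_E(z,r).
\end{equation}

We use four standard estimates, for which see \cite[Chapters 4--6]{LL}.
\begin{enumerate}[(W1)]
\item For $w\in\BH$, $q_{\ell_0}(w,r)\le Cw_2/r$.
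\item The probability that the walk moves a horizontal distance $r$ without leaving a strip of height $M$ is at most $Ce^{-cr/M}$.
\item For distinct $w,w'\in\BH$, $G_{\ell_0}(w,w')\le Cw_2w'_2/\|w-w'\|^2$. This follows by reflection from the expansion of the potential kernel.
\item (Beurling estimate, \cite{K2}.) If $E$ is connected with diameter at least $r$, and $z$ is within distance $\rho\ge1$ of $E$, then $q_E(z,r)\le C\sqrt{\rho/r}$.
\end{enumerate}

\begin{lemma}\label{lem:flux}
Let $\ell_0\subset E\subset\BZ\times[0,H]$ and $M=H+1$. If $y\notin E$ has a neighbour $z\in E$, then
\begin{equation}\label{eq:fluxformula}
u_E(y)=\sum_{w\in\ell_M}\prob_w\big(S_{\tau_E-1}=y,\ S_{\tau_E}=z\big).
\end{equation}
For every interval $I$, $\ \sum_{y\in I\times\BN}\lambda_E(y)\le C(|I|+H)$.
\end{lemma}

\begin{proof}
By gambler's ruin, $\sum_{w\in\ell_M}G_{\ell_0}(v,w)=4v_2$ when $0\le v_2\le M$. Since $G_E(y,w)=G_{\ell_0}(y,w)-\ev_yG_{\ell_0}(S_{\tau_E},w)$, we get $\sum_{w\in\ell_M}G_E(y,w)=4u_E(y)$. Symmetry of $G_E$ gives \eqref{eq:fluxformula}.

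The sum in the second claim is therefore at most $\sum_{w\in\ell_M}\prob_w(\tau_{I\times[1,M]}<\tau_{\ell_0})$. Let $I'$ be $I$ enlarged by $CM$ on each side. By (W1), a walk started in $I\times[1,M]$ hits $\ell_0$ in $I'\times\{0\}$ with probability at least $1/2$. So the sum is at most $2\sum_{w\in\ell_M}\prob_w(S_{\tau_{\ell_0}}\in I'\times\{0\})$, which equals $2|I'|$ by translation invariance.
\end{proof}

On the cylinder, a particle from infinity first reaches $\ell_M$ at a uniform point. Hence \eqref{eq:fluxformula} shows that $\CC^N$ is a deposit, exact on every set of integers that are distinct modulo $N$.

The next lemma converts an estimate above the deposit into a relative estimate inside it.

\begin{lemma}\label{lem:lift}
Let $\ell_0\subset E\subset\BZ\times[0,H]$, $0\le y_2\le H$, $m\in\BN$ and $R=[y_1-m,y_1+m]\times[0,2H]$. Suppose $f$ vanishes on $E\cap R$ and is harmonic at the other interior points of $R$. Then
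\[
|f(y)|\le\frac{u_E(y)}{H}\max_{R\cap\ell_{2H}}|f|+Ce^{-cm/H}\max_R|f|.
\]
\end{lemma}

\begin{proof}
Stop the walk from $y$ on $E$ or on the boundary of $R$. As $u_E\ge H$ on $\ell_{2H}$, it stops on the top with probability at most $u_E(y)/H$. For the vertical sides use (W2).
\end{proof}

\section{Coupling construction}

For $a,b\ge0$ let $\psi(a,b)=\min\{|a-b|,(a-b)^2/b\}$, with $\psi(a,0)=a$. Considering which of $\alpha$ and $\beta b$ is larger, we see that for $\alpha,\beta\ge0$,
\begin{equation}\label{eq:psi}
|a-b|\le\alpha+\beta b\quad\Longrightarrow\quad\psi(a,b)\le2\alpha+4\beta^2b .
\end{equation}
The following is a version of the classical Hellinger bound for counting processes \cite[Section V.4]{JS}.

\begin{lemma}\label{lem:hell}
Let $Y$ be an adapted process of subsets of a finite set $V$. Suppose it starts from $\emptyset$ and grows one element at a time, with bounded intensities $a_s(y)$. Let $P^b$ be the law on $[0,t]$ of the Markov chain from $\emptyset$ which adds $y$ to $E$ at a bounded rate $b(s,E,y)$, equal to $0$ for $y\in E$. For a stopping time $\sigma$, put $b_s(y)=b(s,Y_{s-},y)$ and
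\[
\eta=\ev\int_0^{\sigma\wedge t}\sum_{y\in V}\psi\big(a_s(y),b_s(y)\big)\,ds .
\]
Then $\tv\big(\law((Y_s)_{s\le t}),P^b\big)\le\prob(\sigma<t)+3\sqrt\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Let $\tilde a=a$ where $|a-b|\le b/2$, and $\tilde a=b$ elsewhere. Then $|a-\tilde a|\le2\psi(a,b)$ and $(\tilde a-b)^2/b\le\psi(a,b)$, with $0/0=0$.

On an enlarged space define $Y'$ as follows. It copies a jump of $Y$ with probability $\min\{1,\tilde a/a\}$, and makes extra jumps at rate $(\tilde a-a)_+$. This goes on until $\zeta$, the minimum of $\sigma$ and the first time $Y'\ne Y$. After $\zeta$ it runs with the rates $b(s,Y'_{s-},\cdot)$, using fresh clocks. Then
\[
\prob\big(Y'_s\ne Y_s\text{ for some }s\le t\big)\le\prob(\sigma<t)+2\eta .
\]
Up to time $\zeta$ the intensity of $Y'$ is $\tilde a\in[b/2,3b/2]$. Let
\[
Z=\exp\Big(\int_0^{\zeta\wedge t}\sum_y(\tilde a_s(y)-b_s(y))\,ds\Big)\prod_{(s,y)}\frac{b_s(y)}{\tilde a_s(y)},
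\]
where the product is over the jumps of $Y'$ up to time $\zeta\wedge t$. This variable is bounded away from $0$ and $\infty$. By Girsanov's theorem for point processes \cite[Chapter VI]{Br}, $Z\,d\prob$ is a probability measure under which $Y'$ has law $P^b$. The relative entropy of $\prob$ with respect to it is
\[
-\ev\log Z=\ev\int_0^{\zeta\wedge t}\sum_y\Big(\tilde a\log\frac{\tilde a}{b}-\tilde a+b\Big)ds\le\ev\int_0^{\zeta\wedge t}\sum_y\frac{(\tilde a-b)^2}{b}\,ds\le\eta .
\]
Pinsker's inequality gives $\tv(\law(Y'),P^b)\le\sqrt{\eta/2}$.
\end{proof}

Let $\Lambda=[-4L,4L]\times[1,H]$. All our upper bounds come from the following statement about this box.

\begin{proposition}\label{prop:main}
Let $L$ exceed a suitable absolute constant and let $H^2\le L$. There is a law $Q=Q_{t,H,L}$ with the following property. Let $X^1,\dots,X^k$ be adapted increasing processes of subsets of $\ell_0\cup\Lambda$, started from $\ell_0$, with bounded intensities and no two additions at the same time. Let $\sigma$ be a stopping time and $\epsilon\in[0,1]$. Suppose that for $s\le\sigma\wedge t$ and $y\in\Lambda$, the intensity $a$ of each $X=X^i$ satisfies
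\begin{enumerate}[(i)]
\item $a_s(y)=0$ if $|y_1|<4L$ and $y$ has no neighbour in $X_{s-}$;
\item $|a_s(y)-\lambda_{X_{s-}}(y)|\le\epsilon\lambda_{X_{s-}}(y)+L^{-10}$ if $|y_1|\le3L$.
\end{enumerate}
Then
\[
\tv\big(\law(\CW_0(X^1),\dots,\CW_0(X^k)),Q^{\otimes k}\big)\le\prob(\sigma<t)+C\sqrt{kt}\,\Big(\frac{H\log L}{\sqrt L}+\epsilon\sqrt L\Big).
\]
\end{proposition}

Fix one of the processes $X$. For $\theta\in[2L,3L]$ define the shrinking window
\[
r(s)=\theta-Ls/t,\qquad W_s=\{y\in\Lambda:|y_1|\le r(s)\},\qquad 0\le s\le t.
\]
The \emph{reference chain} starts from $\ell_0$ and adds $y$ to $E$ at rate $\lambda_E(y)\ind_{\{y\in W_s\}}$. Let $Q_\theta$ be the law of its history $\CW_0$, and set
\[
Q=\frac1L\int_{2L}^{3L}Q_\theta\,d\theta .
\]

Let $T_z$ be the time at which $z$ is added to $X$. We split $X$ into
\[
B_s=\ell_0\cup\{z:T_z\le s,\ z\in W_{T_z}\},\qquad D_s=X_s\setminus B_s,
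\]
and call the sites of $D_s$ \emph{discrepancies}. Since the window shrinks, $B_s$ and $X_s$ agree on $W_s$. Since $r\ge L$, we have $\CW_0(B)=\CW_0(X)$. We will compare $B$ with the reference chain by Lemma \ref{lem:hell}. The integrand is
\[
\Psi(s)=\sum_{y\in W_s\setminus X_s}\psi\big(a_s(y),\lambda_{B_s}(y)\big)
\]
at all but finitely many times. The argument has three steps.
\begin{enumerate}[(I)]
\item In the applications one can take $H$ of order $t^2+\log L$.
\item The cost $\Psi(s)$ is bounded by a sum over discrepancies, weighted by their escape probabilities at birth. These probabilities satisfy a deterministic square sum bound.
\item For random $\theta$, a discrepancy spends little time near the edge of the window.
\end{enumerate}

\section{Quadratic growth of the deposit}

Step (I) is Kesten's path counting argument \cite{K1}, which was adapted to the half plane in \cite{PZ}. A \emph{chain} of length $k$ is a nearest neighbour path $v_0,\dots,v_k$ with $v_0\in\ell_0$, whose other sites are added at strictly increasing times in $(0,t]$. In $A^{(n)}$ and $\CC^N$, every added site is the end of a chain.

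\begin{lemma}\label{lem:height}
There is $C_1$ such that in any deposit, for $k\ge C_1t^2$, a given site of $\ell_0$ starts a chain of length $k$ with probability at most $e^{-k}$. If $C_1t^2\le H\le L$, the union of all chains is low around a given $x$ with probability at least $1-CLe^{-H}$.
\end{lemma}

\begin{proof}
Fix a path of length $k$. Once $v_1,\dots,v_{i-1}$ are present, the deposit contains the connected set $E=\ell_0\cup\{v_1,\dots,v_{i-1}\}$. By \eqref{eq:diff}, \eqref{eq:uq} and (W4), the intensity of $v_i$ is then at most $8k\,q_E(v_i,k)\le C\sqrt k$. Integrating successively, the path is a chain with probability at most $(Ct\sqrt k)^k/k!$. Summing over the $4^k$ paths gives $(C't/\sqrt k)^k$, and the first claim follows.

For the second take $x=0$ and $k_j=H\max\{1,|j|/(8L)\}^{1/2}$. Outside an event of probability $\sum_je^{-k_j}\le CLe^{-H}$, every chain from every $(j,0)$ has length at most $k_j$. Let $z$ be on such a chain. If $|j|\le8L$, then $z_2\le H$. Otherwise $k_j\le|j|/2$, so $|z_1|\ge|j|/2$ and $z_2\le k_j\le H(|z_1|/(4L))^{1/2}$.
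\end{proof}

We write $H_0=\lceil C_1t^2+12\log L\rceil$. For $H=H_0\le L$ the exceptional probability is at most $CL^{-11}$.

\section{Escape probabilities and the cost of discrepancies}

We turn to Step (II). Everything in this section is deterministic. The first lemma localizes \cite[Section 2.2]{LS}.

\begin{lemma}\label{lem:cap}
Let $E_i=E_0\cup\{z^1,\dots,z^i\}$, where the $z^i$ are distinct sites outside $E_0\subset\BZ^2$. Let $R$ be an $m_1\times m_2$ rectangle and $r\ge1$. Then
\[
\sum_iq_{E_{i-1}}(z^i,r)^2\le C\Big(1+\frac{m_1}r\Big)\Big(1+\frac{m_2}r\Big),
\]
where the sum is over those $i$ for which $z^i$ lies in $R$ and has a neighbour in $E_{i-1}$.
\end{lemma}

\begin{proof}
For $r<16$, bound each term by $1$. For $r\ge16$ it suffices, by covering, to obtain the bound $C$ when $R$ is the square of radius $\lfloor r/8\rfloor$ around a site $o$. Let $R'$ be the square of radius $\lfloor r/8\rfloor+1$ around $o$, and $V=\{w:\|w-o\|<r/2\}$.

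Let $h_i(w)$ be the probability that the walk from $w$ leaves $V$ before hitting $E_i\cap R'$. It minimizes the energy $\CE(h)=\sum_{\{v,w\}:v\sim w}(h(v)-h(w))^2$ among functions equal to $0$ on $E_i\cap R'$ and to $1$ outside $V$. As $h_i$ is a competitor for $h_{i-1}$, orthogonality gives
\[
\CE(h_i)-\CE(h_{i-1})=\CE(h_{i-1}-h_i)\ge0 .
\]
If $i$ occurs in the sum, then $h_{i-1}-h_i$ vanishes at a neighbour of $z^i$. At $z^i$ it equals $h_{i-1}(z^i)\ge q_{E_{i-1}}(z^i,r)$. So the increment is at least $q_{E_{i-1}}(z^i,r)^2$. Finally $\CE(h_i)\le C$ for all $i$, by comparison with a $C/r$-Lipschitz function equal to $0$ on $R'$ and to $1$ outside $V$.
\end{proof}

Return to the setting of Proposition \ref{prop:main}. Sums over $z$ will run over sites added by time $\sigma\wedge t$. For these, put
\[
q_z(m)=q_{X_{T_z-}}(z,m).
\]
Note that $q_z$ does not depend on $\theta$. By (i), Lemma \ref{lem:cap} applies to all of them, except for at most $2H$ sites with $|z_1|=4L$. Since $H^2\le L$, we obtain $\sum_zq_z(m)^2\le CLH/m^2$ for $m\le H$. By Cauchy--Schwarz and monotonicity in $m$,
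\begin{equation}\label{eq:sums}
\sum_zq_z(H)^2\le\frac{CL}H,\qquad\sum_zq_z(H)\,q_z(m)\le\frac{CL}{m\wedge H}\quad(m\ge1).
\end{equation}

Let $x_z(s)=|z_1|-\lfloor r(s)\rfloor$. For $z\in D_s$ this is the distance from $z$ to $W_s$, and it lies in $[1,3L]$. Let $K=\lceil C_0H\log L\rceil$, with $C_0$ a large absolute constant. Call $z\in D_s$ \emph{near} if $x_z(s)\le K$ and \emph{far} otherwise.

\begin{lemma}\label{lem:cost}
For every $\theta$ and all but finitely many $s\le\sigma\wedge t$,
\[
\Psi(s)\le CH\sum_{z\ \mathrm{near}}q_z(H)\,q_z(x_z(s))+CH^3\log L\sum_{z\ \mathrm{far}}\frac{q_z(H)^2}{x_z(s)^2}+C\epsilon^2L+CL^{-7}.
\]
\end{lemma}

\begin{proof}
Fix a time at which $X$ does not jump and drop it from the notation. Let $b=\lambda_B$, and let $y$ range over $W\setminus X$. By (ii) and $\epsilon\le1$,
\begin{equation}\label{eq:ab}
|a-b|\le\epsilon b+L^{-10}+2(d_X-d_B)u_X+2d_B(u_B-u_X).
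\end{equation}
For $z\in D$ let $E_z$ consist of $B$ and the discrepancies born before $z$. Then $E_z\supset X_{T_z-}$, so $q_{E_z}(z,\cdot)\le q_z(\cdot)$. Adding the discrepancies in order of birth and using \eqref{eq:diff} and \eqref{eq:uq}, we get $u_B-u_X=\sum_{z\in D}f_z$, where
\begin{equation}\label{eq:fz}
f_z(y)=u_{E_z}(z)\,\prob_y(\tau_{\{z\}}<\tau_{E_z})\le2Hq_z(H)\,G_{E_z}(z,y).
\end{equation}

\emph{Near discrepancies.} Here we refine the observation of \cite{PYZ} that the total change of rates caused by a discrepancy is controlled by its harmonic measure. A walk from $z$ must travel a distance $x_z$ to reach $W$. Hence
\[
\sum_yd_B(y)G_{E_z}(z,y)\le4\,\prob_z\big(S_{\tau_{E_z}-1}\in W\big)\le4q_z(x_z),
\]
and $\sum_yd_B(y)f_z(y)\le8Hq_z(H)q_z(x_z)$.

The term $(d_X-d_B)u_X$ comes from sites $y$ adjacent to some $z\in D$. Such a $z$ has $x_z=1$ and a single neighbour in $W$. By harmonicity at $z$, we have $u_X(y)\le u_{E_z}(y)\le4u_{E_z}(z)\le8Hq_z(H)q_z(1)$. Thus
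\begin{equation}\label{eq:near}
\sum_y\Big((d_X-d_B)u_X+d_B\sum_{z\ \mathrm{near}}f_z\Big)(y)\le CH\sum_{z\ \mathrm{near}}q_z(H)q_z(x_z).
\end{equation}

\emph{Far discrepancies.} Let $z$ be far and $m=|y_1-z_1|>K$. Stopping the walk from $z$ at time $\xi_H$ gives
\[
G_{E_z}(z,y)\le q_z(H)\max_{w\in\BH:\,\|w-z\|=H}G_B(y,w).
\]
Apply Lemma \ref{lem:lift} to $G_B(\cdot,w)$ on the rectangle of half width $\lfloor m/2\rfloor$ around $y$. This rectangle is at distance at least $m/4$ from $w$, so by (W3) the function is at most $CH^2/m^2$ on it. For $C_0$ large, \eqref{eq:fz} yields
\begin{equation}\label{eq:far}
f_z(y)\le\frac{CH^2q_z(H)^2}{|y_1-z_1|^2}\big(u_B(y)+L^{-10}\big).
\end{equation}

By \eqref{eq:ab} and \eqref{eq:far} we can write $|a-b|\le\alpha+(\epsilon+\beta)b$, where
\[
\beta(y)=CH^2\sum_{z\ \mathrm{far}}\frac{q_z(H)^2}{|y_1-z_1|^2}
\]
and $\alpha$ collects the near terms and the terms containing $L^{-10}$. As $|\Lambda|\le9L^{3/2}$, the latter add at most $CL^{-7}$ to $\sum_y\alpha(y)$. Lemma \ref{lem:flux} gives $\sum_y\epsilon^2b(y)\le C\epsilon^2L$. In view of \eqref{eq:psi} and \eqref{eq:near}, it remains to bound $\sum_y\beta(y)^2b(y)$.

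Lemma \ref{lem:flux} on dyadic intervals gives $\sum_yb(y)|y_1-z_1|^{-4}\le Cx_z^{-3}$ for far $z$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\sum_y\beta(y)^2b(y)\le CH^4\Big(\sum_{z\ \mathrm{far}}\frac{q_z(H)^2}{x_z^{3/2}}\Big)^2\le CH^4\sum_{z\ \mathrm{far}}\frac{q_z(H)^2}{x_z}\ \sum_{z\ \mathrm{far}}\frac{q_z(H)^2}{x_z^2}.
\]
For $m\ge H$, the sites with $m\le x_z<2m$ lie in two $m\times H$ rectangles. By Lemma \ref{lem:cap}, the sum of $q_z(H)^2$ over them is at most $Cm/H$. This includes the exceptional sites with $|z_1|=4L$: they occur only if $2m>L$, and then $2H\le4m/H$. So the first sum on the right is at most $C(\log L)/H$, which proves the lemma.
\end{proof}

\section{Locations of discrepancies and proof of Proposition \ref{prop:main}}

For Step (III), fix the trajectory of $X$. Let $\langle\cdot\rangle$ denote the average over $\theta$ uniform in $[2L,3L]$.

\begin{lemma}\label{lem:loc}
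For every site $z$ and integer $m\ge1$,
\[
\Big\langle\int_0^t\ind_{\{z\in D_s,\ x_z(s)=m\}}\,ds\Big\rangle\le\frac{mt}{L^2}.
\]
\end{lemma}

\begin{proof}
The function $x_z$ is nondecreasing and keeps each value for a time at most $t/L$. The integral vanishes unless $T_z\le t$ and $1\le x_z(T_z)\le m$. Since $T_z$ does not depend on $\theta$, this confines $\theta$ to an interval of length $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Combine Lemmas \ref{lem:cost} and \ref{lem:loc} with \eqref{eq:sums}. The near discrepancies contribute to $\langle\int_0^{\sigma\wedge t}\Psi\,ds\rangle$ at most
\[
CH\sum_{m\le K}\frac{mt}{L^2}\cdot\frac{L}{m\wedge H}\le\frac{CtK^2}{L}\le\frac{CtH^2\log^2L}{L}.
\]
The far discrepancies contribute at most
\[
CH^3\log L\sum_{K<m\le3L}\frac{mt}{L^2}\cdot\frac1{m^2}\cdot\frac LH\le\frac{CtH^2\log^2L}{L}.
\]
Hence, for every trajectory,
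\begin{equation}\label{eq:total}
\Big\langle\int_0^{\sigma\wedge t}\Psi(s)\,ds\Big\rangle\le Ct\Big(\frac{H^2\log^2L}{L}+\epsilon^2L\Big).
\end{equation}

Now fix $\theta_1,\dots,\theta_k$ and construct $B^i$ from $X^i$ and $\theta_i$. Apply Lemma \ref{lem:hell} to $(B^i\setminus\ell_0)_{i\le k}$, viewed as a subset of $k$ disjoint copies of $\Lambda$, and to $k$ independent reference chains. It gives
\[
\tv\Big(\law\big((\CW_0(X^i))_{i\le k}\big),\bigotimes_iQ_{\theta_i}\Big)\le\prob(\sigma<t)+3\Big(\sum_i\ev\int_0^{\sigma\wedge t}\Psi^i(s)\,ds\Big)^{1/2}.
\]
Average over independent uniform $\theta_i$. The product measure averages to $Q^{\otimes k}$. Convexity of $\tv$, Jensen's inequality and \eqref{eq:total} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}: The threshold $tH^2$}

\subsection{The upper bound}
We may assume that $L$ is large and $H^2\le L$, since otherwise (a) is trivial. Let $\sigma$ be the infimum of the times at which $A$ fails to be low around some $x_i$. Put $X^i=\ell_0\cup((A-(x_i,0))\cap\Lambda)$. We check the hypotheses of Proposition \ref{prop:main} for $x_i=0$, writing $A,X$ for $A_{s-},X^i_{s-}$ with $s\le\sigma$.

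The set $A$ is low, so it agrees with $X$ on $\{|z_1|\le4L\}$. This gives (i), and also $d_A(y)=d_X(y)$ for $|y_1|\le3L$. Let $w\in\ell_{2H}$ with $|w_1|\le7L/2$. By \eqref{eq:diff}, lowness and (W1),
\[
0\le u_X(w)-u_A(w)\le\ev_w\big[(S_{\tau_A})_2\,;\,|(S_{\tau_A})_1|>4L\big]\le\sum_{j\ge0}2^{(j+1)/2}H\cdot\frac{CH}{2^jL}\le\frac{CH^2}L .
\]
Lemma \ref{lem:lift}, with $f=u_X-u_A$ and $m=\lfloor L/2\rfloor$, now gives (ii) with $\epsilon=CH/L$. Finally $\prob(\sigma<t)\le p$, and $\CW_0(X^i)=\CW_{x_i}(A)$ for all $i$ outside an event of probability $p$. Part (a) follows. \qed

\subsection{The lower bound}
Consider the two substrates
\[
\Gamma=\ell_0\qquad\text{and}\qquad\Gamma=\ell_0\cup\{z\in\BH:|z_1|\ge5L,\ z_2\le H\}.
\]
On each, let sites with $|y_1|\le4L$ be added at rate $\lambda$, and let no other site be added. Every added site is the end of a chain. By Lemma \ref{lem:height}, with probability at least $1-CL^{-11}$ all sites added by time $t$ have height at most $H_0$. In particular the deposit is then low.

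Let $J=[-L,L]$ and $\Phi(z)=\prob_z(S_{\tau_\Gamma}\in J\times\{0\})$. By \eqref{eq:fluxformula}, the initial rate of growth in $J\times\BN$ is
\[
\mu(\Gamma)=\sum_{j\in J}u_\Gamma(j,1)=\sum_{w\in\ell_{H+1}}\Phi(w).
\]
For the flat substrate, $\mu=2L+1$. For the other one, a walk from $(j,1)$ reaches height $2L$ inside $\{|z_1|<4L\}$ before hitting $\ell_0$ with probability at least $c/L$. From there it first hits $\ell_H$ at a point of $\Gamma$ with probability at least $c$. Thus $u_\Gamma(j,1)\le1-cH/L$, and the two values of $\mu$ differ by at least $cH$.

Let $E$ be a state in which all added sites have height at most $H_0$. The Markov property gives $\Phi(w)=\ev_w\Phi(S_{\tau_E})$, so
\[
\Big|\sum_{y\in J\times\BN}\lambda_E(y)-\mu(\Gamma)\Big|\le\sum_{w\in\ell_{H+1}}\ev_w\big|\ind_{\{S_{\tau_E-1}\in J\times\BN\}}-\Phi(S_{\tau_E})\big| .
\]
The integrand vanishes if $S_{\tau_E}\in\Gamma$. If the walk enters an added site from $y$, then by (W1) the integrand is at most $CH_0/(H_0+\big||y_1|-L\big|)$. By \eqref{eq:fluxformula} the total weight of that last step is $u_E(y)$, and this can only increase if $\Gamma$ is replaced by $\ell_0$. Lemma \ref{lem:flux}, applied with height $H_0$ on intervals of length $H_0$, therefore bounds the right side by $CH_0\log L$.

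Count the sites added in $J\times\BN$, stopping when some added site exceeds height $H_0$. The count minus its compensator is a martingale with variance at most $CLt$. If no stopping has occurred, the compensator at time $t$ is within $CtH_0\log L$ of $t\mu(\Gamma)$. When $H\ge C'H_0\log L$, the two compensators are thus separated by $ctH/2$. By Chebyshev's inequality, the count distinguishes the substrates with error at most $CL/(tH^2)+CL^{-11}$. The first term dominates because $t,H\le L$. \qed

\section{Proof of Theorems \ref{thm:mix} and \ref{thm:cyl}: The line and the cylinder}

Take $H=H_0\le Ct^2\log L$. We may assume $H^2\le L$, as otherwise the total variation bounds are trivial. By Theorem \ref{thm:gen}(a) and Lemma \ref{lem:height}, for $k\in\{1,2\}$,
\begin{equation}\label{eq:close}
\tv\big(\law((\CW_{x_i}(A))_{i\le k}),Q^{\otimes k}\big)\le C\delta(t,L)
\end{equation}
whenever $A$ is $A^{(n)}$ or $\CC^N$ and is exact on the union of the disjoint intervals $x_i+[-4L,4L]$.

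The process $A^{(n)}$ is exact on $[-n,n]$, and $\delta(t,L)\to0$ as $L\to\infty$. So the laws of $A^{(n)}$ on any fixed window form a Cauchy sequence in total variation. Their limit is the law of $A^\infty$, and \eqref{eq:close} holds for $A^\infty$ as well. The laws of $\CC^N$ have the same limit, which is therefore translation invariant. Theorem \ref{thm:mix} and the first claim of Theorem \ref{thm:cyl} follow from \eqref{eq:close} by the triangle inequality.

For the mass profile take $L=\lfloor N^{1-\gamma}\rfloor$. Then $\delta=\delta(t,L)\to0$ uniformly in $t\le N^{1/5-\gamma}$. Put
\[
Z_x=\frac{|A_t\cap([x-L,x+L]\times[1,h])|}{(2L+1)t}.
\]
We claim that $\ev Z_x^2\le C$ for $\CC^N$ and $A^{(n)}$, and hence by Fatou's lemma for $A^\infty$. While the deposit is low around $x$, the growth rate in the window is at most $CL$, by \eqref{eq:diff} and Lemma \ref{lem:flux}. The number of sites added in this period has second moment at most $C(Lt)^2$. On the event that lowness fails, which has probability at most $CL^{-11}$, bound $Z_x$ by the largest height $h^*$ in the window. By Lemma \ref{lem:height}, $\prob(h^*\ge k)\le\sum_{m\ge k}(2L+1+2m)e^{-m}$ for $k\ge C_1t^2$. So $\ev(h^*)^4\le CH^4$, and Cauchy--Schwarz proves the claim.

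For the cylinder, $M_t(h)/t=N^{-1}\sum_{x=1}^NZ_x$. For SDLA, $\ev Z_0=t^{-1}\sum_{j=1}^h\prob((0,j)\in A^\infty_t)$. Replacing $Z_x$ by $Z_x\wedge R$ costs at most $C/R$ in mean absolute value. By \eqref{eq:close}, the truncated means in the two models differ by at most $CR\delta$. Also by \eqref{eq:close}, two truncated variables at distance more than $8L$ on the cylinder have covariance at most $CR^2\delta$. The quantity in the theorem is therefore at most
\[
C/R+CR\sqrt{\delta+L/N}.
\]
Let $N\to\infty$ and then $R\to\infty$. \qed

\section{Proof of Theorem \ref{thm:seg}: The segment}

Assume $N$ is large. For a finite set $F$ let $g_F(y)=\lim_{w\to\infty}G_F(y,w)$. A particle from infinity occupies $y$ with probability $d_F(y)g_F(y)/4$. For $F\supset F_0$ put $U_F=g_F/g_{F_0}(0,1)$, and write $U=U_{F_0}$. The strong Markov property gives
\begin{equation}\label{eq:U}
U_F(y)=U(y)-\ev_y\,U(S_{\tau_F}).
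\end{equation}
Let particles arrive at rate $1/\omega_N$. The resulting process $F(s)$ adds $y$ at rate $d_F(y)U_F(y)$.

\emph{The initial potential.} Capacity estimates for connected sets \cite[Section 6.6]{LL} give $g_{F_0}(z)=\frac2\pi\log(\|z\|/N)+O(1)$ for $\|z\|\ge2N$. By the maximum principle, $g_{F_0}\le C$ on $[-4N,4N]^2$. By Harnack's inequality and gambler's ruin, $g_{F_0}(0,1)$ is of order $1/N$. The odd extension of $g_{F_0}$ from $\BH$ is harmonic in $(-N,N)^2$, so its second differences are $O(N^{-2})$ on $[-N/2,N/2]^2$ \cite[Theorem 6.3.8]{LL}. Summing them gives
\begin{equation}\label{eq:Ulin}
U(z)=|z_2|\big(1+O(\|z\|/N)\big),\qquad\|z\|\le N/2 .
\end{equation}
Since $U\le CN$ on $[-4N,4N]^2$, (W4) also gives
\begin{equation}\label{eq:Uend}
U(z)\le C\sqrt{N\rho}\qquad\text{if $z$ is within distance $\rho$ of $F_0$, }\ 1\le\rho\le N.
\end{equation}

\emph{Growth.} With a large constant $C_2\ge C_1$, set
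\[
t=1+N^{16/15}\omega_N\asymp N^{1/15},\quad L=\lfloor N^{7/20}\rfloor,\quad H=\lceil C_2t^2\rceil,\quad\rho=\lceil C_2t\sqrt N\rceil .
\]
Then $H^2\le L$. Consider chains starting in $F_0$, in both half planes. Along a chain of length at most $N$, all rates are at most $C\sqrt N$, by (W4) and $U_F\le U$. Along a chain of length $H$ starting in $[-N/3,N/3]\times\{0\}$, they are at most $C\sqrt H$, by (W4) at radius $H$ and \eqref{eq:Ulin}.

Let $\sigma$ be the first time at which $F(s)$ contains either a site at distance more than $\rho$ from $F_0$, or a site with $|z_1|\le N/4$ and $|z_2|>H$. The path count of Lemma \ref{lem:height} gives $\prob(\sigma\le t)\le CN(e^{-\rho}+e^{-H})$.

\emph{Comparison of rates.} Let $X_s=\ell_0\cup(F(s)\cap\Lambda)$. Write $F,X$ for the left limits at a time $s\le\sigma$. They agree on $[-4L,4L]\times[0,\infty)$, so hypothesis (i) holds. For $w\in\ell_{2H}$ with $|w_1|\le7L/2$, \eqref{eq:U} gives
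\[
U_F(w)-u_X(w)=\big(U(w)-w_2\big)-\ev_w\big[U(S_{\tau_F})-(S_{\tau_X})_2\big].
\]
The first term is $O(HL/N)$ by \eqref{eq:Ulin}. For the second there are three cases.
\begin{itemize}
\item The walk hits $\ell_0$ before leaving $(-4L,4L)^2$. Then $\tau_F=\tau_X$, and the integrand is $O(HL/N)$.
\item It leaves this square first, but hits $\ell_0$ before leaving $(-N/4,N/4)^2$. This has probability $O(H/L)$, and the integrand is $O(H)$.
\item It leaves the larger square first. This has probability $O(H/N)$, and the integrand is $O(\sqrt{N\rho})$ by \eqref{eq:Uend}.
\end{itemize}
Lemma \ref{lem:lift}, with $f=U_F-u_X$ and $m=\lfloor L/2\rfloor$, now gives (ii) with
\[
\epsilon=C\big(L/N+H/L+\sqrt{\rho/N}\big)\le CN^{-13/60}.
\]
By Proposition \ref{prop:main}, the law of $\CW_0(F)$ is within $CN^{-1/120}\log N$ of $Q_{t,H,L}$. The same holds for $A^{(n)}$ with $n\ge4L$, by Theorem \ref{thm:gen}(a) and Lemma \ref{lem:height}, and hence for $A^\infty$.

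\emph{Discrete time.} For $n\le N^{16/15}$, the arrival time of particle $n$ has mean $n\omega_N\le t-1$ and variance $n\omega_N^2\le CN^{-14/15}$. So it lies within $N^{-2/5}$ of its mean, except with probability $CN^{-2/15}$. By (ii) and Lemma \ref{lem:flux}, the probability that a site of $V_N$ is added in this time interval before $\sigma$ is at most $CLN^{-2/5}\le CN^{-1/20}$. Thus $F_n\cap V_N=F(n\omega_N)\cap V_N$ outside an event of probability $CN^{-1/20}$, and the theorem follows. \qed

\end{document}
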